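\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\oo{\mathfrak{o}}
\newcommand\p{\mathfrak{p}}
\newcommand\OO{\mathfrak{O}}
\newcommand\PP{\mathfrak{P}}
\newcommand\f{\mathfrak{f}}
\newcommand\Af{\mathfrak{A}}
\newcommand\Gc{\mathcal{G}}
\newcommand\Zc{\mathcal{Z}}
\newcommand\Mc{\mathcal{M}}
\newcommand\Lc{\mathcal{L}}
\newcommand\jj{\mathbf{j}}
\newcommand\vp{\varphi}
\newcommand\bn{\bar{n}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GSp{\mathrm{GSp}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Ch{\mathrm{Ch}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand\mat[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\numberwithin{equation}{section}
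\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Newforms for nonsplit Bessel models of $\GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theory of newforms and oldforms is developed for all nonsplit Bessel models of irreducible representations of $\GSp_4$ over a $p$-adic field. The residual characteristic, the central character and the character of the torus are arbitrary. We show that every nongeneric tempered representation has, in each of its Bessel models, a unique newform at its Artin conductor. Together with the known generic theory, this provides a newform for every member of every generic $L$-packet. We also evaluate the local Bessel period of a canonical test vector whenever the torus character is ramified.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A local newform theory, as in Casselman's work \cite{C} on $\GL_2$, singles out one line in a representation. The line occurs at the conductor, and its zeta integral is the $L$-factor. For $\GL_n$ a distinguished line at the conductor is now known in all irreducible representations \cite{AKY}. For $\GSp_4$, the generic representations were treated by Roberts and Schmidt \cite{RS1} (trivial central character) and by Okazaki \cite{O1} (arbitrary central character). See \cite{Ch} for the generic problem on odd orthogonal groups.

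However, a nongeneric tempered representation has no paramodular vector, and such representations occur in classical Siegel modular forms. For example, every holomorphic Yoshida lift of a pair of elliptic newforms has one as a local component. Okazaki \cite{O2} proposed to found the newform theory of $\GSp_4$ on Bessel models. He introduced nonsplit paramodular groups and carried out the proposal for Saito-Kurokawa packets, where the central character and the torus character are trivial. Test vectors and local periods for Bessel models have also been studied for Iwahori-spherical representations \cite{PiS}, \cite{DPSS}, \cite{HY} and for simple supercuspidal ones \cite{PiSS}.

In this article we treat an arbitrary irreducible representation with an arbitrary nonsplit Bessel model. This includes all the nongeneric tempered representations.

We first define the groups. Let $F$ be a finite extension of $\Q_p$, and $E/F$ a quadratic field extension with ramification index $e$ and residual degree $\f$. Let $\OO\supset\PP$ be the integers of $E$ and the prime ideal. Extend the normalized valuation $\val$ of $F$ to $E$, and put
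\[
E_t=\{x\in E\mid \val x\ge t\},\qquad \kappa=1-1/e .
\]
Fix a generator $\theta$ of $\OO$ over the integers $\oo$ of $F$ with $\val\theta=\kappa$. Put $\delta=\theta-\bar\theta$ and $\lambda(x)=(x-\bar x)/\delta$. We realize $G=\GSp_4(F)$ as the similitude group of the form $\lambda(x_1y_2-x_2y_1)$ on $E^2$. Thus $G\subset\GL_2(B)$ with $B=\mathrm{End}_F(E)$, and $G$ contains
\[
H=\{h\in\GL_2(E)\mid\det h\in F^\times\},\qquad T=\{[t]=\mathrm{diag}(\bar t,t)\mid t\in E^\times\}.
\]
Let $B_t=\{b\in B\mid bE_u\subset E_{u+t}\text{ for all }u\}$.

Let $\Lambda$ be a character of $E^\times\simeq T$ of conductor $\PP^a$. Its depth is $\rho(\Lambda)=\max\{0,(a-1)/e\}$. To an integer $n$ we attach
\begin{equation}\label{eq:kjr}
k=n-\f a,\qquad j=\lfloor k/\f\rfloor,\qquad r=r(n)=k/2-\kappa .
\end{equation}
We call $n$ an {\it admissible level} if $r>\rho(\Lambda)$ and, in case $a=0$, also $\f\mid n$. For such $n$ set
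\begin{gather*}
J_j=\Big\{h\in H\cap\mat{\OO}{\PP^{-j}}{\PP^{j+a}}{\OO}\ \Big|\ \det h\in\oo^\times\Big\},\\
U(n)=G\cap\Big(1+\mat{B_r}{B_{-\kappa}}{B_{k-\kappa}}{B_r}\Big),\qquad K(n)=T\,J_j\,U(n).
\end{gather*}
The character $\Lambda$ extends to the group $K(n)$. It is trivial on $U(n)$, and on $J_j$ it is $h\mapsto\Lambda(h_{22})$ if $a>0$ and trivial if $a=0$. For $a=0$, the groups $J_jU(n)$ are essentially the complete nonsplit paramodular groups of \cite{O2}.

Let $(\pi,V)$ be an irreducible admissible representation of $G$ with an $(E,\Lambda)$-Bessel functional $\beta\ne0$, and let $\rho(\pi)$ be its Moy-Prasad depth. The {\it forms of level $n$} are the elements of
\[
V(n)=\{v\in V\mid \pi(g)v=\Lambda(g)v\text{ for }g\in K(n)\}.
\]
Piatetski-Shapiro's integrals $Z(s,v,\vp)$ define a factor $L(s,\pi)$ and an $\varepsilon$-factor, which is a constant multiple of $X^{n_\pi}$ for $X=q^{1/2-s}$ (see sect. \ref{sec:Bv}). Let $\vp_n$ be the characteristic function of $\PP^{j+a}\times(1+\PP^a)\subset E^2$, where $1+\PP^0=\OO$. Our first result determines $V(n)$ at every admissible level.

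\begin{thm}\label{thm:1}
Let $n$ be admissible. If $r(n)\le\rho(\pi)$ or $n<n_\pi$, then $V(n)=\{0\}$. Otherwise, the mapping
\[
v\longmapsto Z(s,v,\vp_n)/L(s,\pi)
\]
is an isomorphism of $V(n)$ onto the following space.
\begin{enumerate}[i)]
\item If $\Lambda$ is ramified: the polynomials in $X$ of degree at most $n-n_\pi$.
\item If $\Lambda=1$: the polynomials $P$ such that $X^{n-n_\pi}P(X^{-1})=P(X)$.
\end{enumerate}
The dimensions are $n-n_\pi+1$ and $\lfloor (n-n_\pi)/2\rfloor+1$, respectively.
\end{thm}

An unramified twist of $\pi$ reduces any unramified $\Lambda$ to $\Lambda=1$. So there is a unique newform at level $n_\pi$ as soon as this level is admissible and $r(n_\pi)>\rho(\pi)$. The main result says that these conditions always hold for the nongeneric tempered representations.

\begin{thm}\label{thm:2}
Let $\pi$ be nongeneric and essentially tempered, and let $N_\pi$ be the Artin conductor of its Langlands parameter $\phi_\pi$. Take any Bessel model of $\pi$; one exists, and all are nonsplit. Then $n_\pi=N_\pi$, this level is admissible, and $r(N_\pi)>\rho(\pi)$. Consequently
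\[
\dim V(N_\pi)=1,\qquad V(n)=\{0\}\ \text{ for admissible }n<N_\pi .
\]
A suitable generator $v^{new}$ of $V(N_\pi)$ satisfies
\[
\beta(v^{new})\neq0,\qquad Z(s,v^{new},\vp_{N_\pi})=L(s,\phi_\pi).
\]
\end{thm}

By \cite{GT1}, the nongeneric members of generic $L$-packets are exactly these representations. Hence Theorem \ref{thm:2} and \cite{RS1}, \cite{O1} give a newform at the conductor for every member of every generic $L$-packet of $\GSp_4(F)$.

The third result concerns the local integral
\[
\alpha(v)=\int_{F^\times\backslash T}\int_N^{st}\langle\pi(tn)v,v\rangle\,\Lambda(t)^{-1}\psi_N(n)^{-1}\,dn\,dt
\]
of the refined Gross-Prasad formula \cite{L}, \cite{FM}. Here $N$ is the Siegel unipotent radical and $\psi_N$ is the Bessel character; the measure is fixed in sect. \ref{sec:period}. No relation between the ramification of $\pi$ and that of $\Lambda$ is assumed.

\begin{thm}\label{thm:3}
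Let $\pi$ be unitary and $\Lambda$ ramified. Let $n\ge n_\pi$ be admissible with $r(n)>\rho(\pi)$, and let $v\in V(n)$ be the form with $Z(s,v,\vp_n)=L(s,\pi)$. Write $L(s,\pi)=\sum_{i\ge0}c_iX^i$. Then
\[
\frac{\alpha(v)}{\langle v,v\rangle}=\frac{\vol(F^\times\backslash T)\,q^{\f j}}{(1-q^{-1})\sum_{i\ge0}|c_i|^2}\neq0 .
\]
\end{thm}

Two limitations should be noted. The identity $L(s,\pi)=L(s,\phi_\pi)$ is known (see \cite{RW}), but we identify $n_\pi$ with the Artin conductor only in the situation of Theorem \ref{thm:2}. Also, we make no claim that every nontempered nongeneric representation has a newform.

The proof of Theorem \ref{thm:1} uses no Hecke operator on $G$. As in \cite{C}, the functional equation relates the supports of two Kirillov functions. The main point is that these two supports control the invariance of a vector under the whole of $U(n)$. We show this in sect. \ref{sec:groups}, by descending a Moy-Prasad filtration. Sect. \ref{sec:prep} collects the tools. Theorem \ref{thm:1} is proved in sect. \ref{sec:old}, Theorem \ref{thm:2} in sect. \ref{sec:ng}, and Theorem \ref{thm:3} in sect. \ref{sec:period}. Sect. \ref{sec:Siegel} records the consequence for Siegel modular forms.

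\medskip
{\bf Notation:}
\begin{itemize}
\item $\p=\varpi\oo$ is the prime ideal of $\oo$, $q=|\oo/\p|$, $q_E=q^{\f}$, $\PP=\varrho\OO$, and $F_t=F\cap E_t$.
\item $\psi$ is a character of $F$ trivial on $\oo$ but not on $\p^{-1}$.
\item An index $t+$ on a filtration indicates the union over the indices $>t$.
\item $\Ch(A)$ is the characteristic function of $A$.
\item $f\approx g$ means that $f$ is a multiple of $g$ by a nonzero constant independent of $s$.
\item We often write $gv$ for $\pi(g)v$.
\end{itemize}

\section{Preparations}\label{sec:prep}
\subsection{Bessel vectors}\label{sec:Bv}
For the form $\lambda(xy)$ on $E$, the basis $(\theta_1,\theta_2)=(1,\theta)$ has the dual basis $(\theta_1^*,\theta_2^*)=(-\bar\theta,1)$. Both bases split the valuation, and $\val\theta_i^*=\kappa-\val\theta_i$. In particular $\OO$ is self-dual.

Let $b\mapsto{}^tb$ be the adjoint on $B$ for this form; it preserves each $B_t$. Let $S\subset B$ be the space of self-adjoint elements, and $S_t=S\cap B_t$. Let $\sigma\in B$ be the Galois conjugation, and $\upsilon\in B$ the mapping $x\mapsto\lambda(x)$. Since $\upsilon(1)=0$ and $\upsilon(\theta)=1$,
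\begin{equation}\label{eq:BS}
B_t=E_t\oplus E_{t+\kappa}\upsilon,\qquad S_t=E_t\oplus F_{t+\kappa}\upsilon .
\end{equation}
Define $l:S\to F$ by $l(x+y\upsilon)=y$. For $b\in S$, $g\in B^\times$ and $u\in F^\times$, put
\begin{gather*}
n(b)=\mat1b{}1,\quad \bn(b)=\mat1{}b1,\quad m(g)=\mat g{}{}{{}^tg^{-1}},\\
\hat u=\mat u{}{}1,\quad w=\mat{}{-1}1{},\quad \imath=m(-\sigma).
\end{gather*}
Let $N=n(S)$, $N_H=n(E)$ and $\psi_N(n(b))=\psi(l(b))$. Both $T$ and $\imath$ fix $\psi_N$, and $\imath[t]\imath^{-1}=[\bar t]$. An {\it $(E,\Lambda)$-Bessel functional} on $\pi$ is a linear form $\beta$ with
\[
\beta([t]nv)=\Lambda(t)\psi_N(n)\beta(v).
\]
It is unique up to scalars \cite{PS}, \cite{PT}, and every nonsplit Bessel functional is conjugate to one of this form. The central character of $\pi$ is $\omega=\Lambda|_{F^\times}$.

For $v\in V$ and a Schwartz function $\vp$ on the row space $E^2$, set
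\begin{align*}
f_v(X)&=\int_{F^\times}\beta(\hat uv)|u|^{s-3/2}d^\times u,\\
Z(s,v,\vp)&=\int_{N_H\backslash H}\beta(hv)\vp((0,1)h)|\det h|^{s+1/2}dh .
\end{align*}
Both converge for $\Re s\gg0$ and are rational in $X$. We take $\vol(\oo^\times)=1$. If $v$ is fixed by $\hat\oo^\times$, the coefficient of $X^i$ in the Laurent series $f_v$ is $q^i\beta(\hat\varpi^iv)$. Further, $f_{\hat\varpi v}=(qX)^{-1}f_v$. Up to positive constants,
\begin{align}
Z(s,v,\vp)&=\int_{\mathcal K}f_{gv}(X)\int_{E^\times}\vp((0,t)g)\Lambda(t)|t|_E^{s+1/2}d^\times t\,dg\label{eq:Iw}\\
&=\int_Ef_{wn(b)v}(X)\int_{E^\times}\vp(t,tb)\Lambda(t)|t|_E^{s+1/2}d^\times t\,db,\label{eq:Br}
\end{align}
where $\mathcal K$ is any maximal compact subgroup of $\SL_2(E)$. The integrals $Z(s,v,\vp)$ span a fractional ideal $L(s,\pi)\C[X^{\pm}]$, where $L(s,\pi)^{-1}$ is a polynomial in $X$ with constant term $1$.

Let $\pi^*$ be the twist of $\pi$ by $\omega^{-1}$, realized on $V$. Then $\beta^*=\beta\circ\pi(\imath)$ is an $(E,\Lambda^{-1})$-Bessel functional on $\pi^*$. We denote the corresponding objects by $f_v^*$, $Z^*$ and $L^*$. Let
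\[
\vp^\sharp(x)=\int_{E^2}\vp(y)\psi(\lambda(x_1y_2-x_2y_1))\,dy
\]
with the self-dual measure. The functional equation of Piatetski-Shapiro \cite{PS} (see also sect. 2.1 of \cite{O2}) reads
\begin{equation}\label{eq:FE}
\frac{Z^*(1-s,v,\vp^\sharp)}{L^*(1-s)}=\varepsilon_\pi X^{n_\pi}\frac{Z(s,v,\vp)}{L(s,\pi)},
\end{equation}
with $\varepsilon_\pi\in\C^\times$ and $n_\pi\in\Z$ independent of $v$ and $\vp$. Other normalizations of $\lambda$ and $l$ change this equation by a monomial. We take \eqref{eq:FE} as the definition of $n_\pi$.

\subsection{Jacquet modules}
Let $V^\natural\subset V$ be the subspace on which $T$ acts by $\Lambda$ and $\hat\oo^\times$ acts trivially. Let $\Mc$ be its image in the Jacquet module $V_{N_H}$. The series $f_v$ does not change when $v$ is projected to $V^\natural$, and it factors through $\Mc$.

We use the following result of Dani\c{s}man (\cite{D1}, sect. 4; see also \cite{ST}, sect. 4, and \cite{O2}, sect. 2.1). For a nonzero nonsplit Bessel functional $\beta$, the function $u\mapsto\beta(\hat uv)$ vanishes identically only if $v$ lies in the span of the vectors $[t]nv'-\Lambda(t)v'$, where $t\in E^\times$, $n\in N_H$, $v'\in V$. Since $T$ is compact modulo the center, this gives:

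\begin{prop}\label{prop:Kir}
The mapping $v\mapsto f_v$ is injective on $\Mc$.
\end{prop}

Put $a'=\max\{a,1\}$. For every $j\in\Z$ define $J_j$ as in the introduction, and define $I_j\subset J_j$ by replacing $a$ with $a'$. Let $W_j\subset V^\natural$ be the $\Lambda$-eigenspace of $TI_j$. Let $\mathsf e_j$ denote the average over $n(\PP^{-j})$. The next lemma is an instance of the theory of covers \cite{BK}. We give a direct proof, valid for all $p$.

\begin{lem}\label{lem:cover}
The projection $W_j\to\Mc$ is bijective for every $j$. If $a>0$, the orthogonality relation
\begin{equation}\label{eq:PeP}
\mathsf P_j\mathsf e_{j+1}v=q_E^{-1}v,\qquad v\in W_j,
\end{equation}
holds, where $\mathsf P_j$ is the projector to the $\Lambda$-eigenspace of $I_j$.
\end{lem}
\begin{proof}
By the Iwahori factorization, $\mathsf e_{j+1}$ agrees with $\mathsf P_{j+1}$ on $W_j$. For $v\in W_j$,
\[
\mathsf P_j\mathsf e_{j+1}v=q_E^{-1}\Big(v+\sum_{b}\mathsf P_jn(b)v\Big),
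\]
where $b$ runs through the nonzero classes of $\PP^{-j-1}/\PP^{-j}$.

Suppose that $a\ge2$. For $c\in\PP^{j+a}$,
\[
\bn(c)n(b)=n(b)\mat{1-bc}{-b^2c}{c}{1+bc},
\]
and the last matrix lies in $I_j$. So $\mathsf P_jn(b)v=\Lambda(1+bc)\mathsf P_jn(b)v$. As $bc$ ranges over $\PP^{a-1}$, each term of the sum vanishes.

Suppose that $a\le1$. Then
\[
n(b)=\bn(b^{-1})w_b\bn(b^{-1}),\qquad w_b=\mat{}{b}{-b^{-1}}{},
\]
with $\bn(b^{-1})\in I_j$. Hence $\mathsf P_jn(bt)v=\Lambda(t)\mathsf P_jw_bv$ for $t\in\OO^\times$. If $a=1$, the sum vanishes. If $a=0$, then $q_E\mathsf P_jw_b\mathsf P_j$ is a standard generator of the Iwahori-Hecke algebra, with eigenvalues among $q_E$ and $-1$. In this case $\mathsf P_j\mathsf e_{j+1}$ is diagonalizable with eigenvalues among $1$ and $q_E^{-2}$.

Thus $\mathsf P_j\mathsf P_{j+1}$ is always invertible on $W_j$. Exchanging $n$ and $\bn$, so is $\mathsf P_{j+1}\mathsf P_j$ on $W_{j+1}$. Therefore $\mathsf e_{j+1}:W_j\to W_{j+1}$ is bijective, and it preserves images in $\Mc$. A vector has image zero if and only if $\mathsf e_i$ kills it for large $i$. This gives the injectivity. For $v\in V^\natural$ we have $\mathsf e_iv\in W_i$ for large $i$. This gives the surjectivity.
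\end{proof}

If $v\in W_j$, then $wv$ lies in the space $W_{-j-a'}$ attached to $(\pi^*,\Lambda^{-1})$. Put $g_v=f^*_{wv}$. Applying the last two results to $\pi$ and to $\pi^*$, we obtain:
\begin{equation}\label{eq:inj}
\text{each of }v\mapsto f_v\text{ and }v\mapsto g_v\text{ is injective on }W_j .
\end{equation}

\subsection{$\theta$-lifts}\label{sec:th}
Let $D$ be the division quaternion algebra over $F$. Let $\Gc=(D^\times\times D^\times)/\{(z,z^{-1})\}$, with similitude factor $\nu(x,y)=\Nrd(xy)$. We need the following facts, valid for all $p$.
\begin{itemize}
\item Let $\tau_1,\tau_2$ be irreducible representations of $D^\times$ with a common central character. The big $\theta$-lift of $\tau_1\boxtimes\tau_2$ to $G$, normalized to preserve central characters, is irreducible. These lifts $\pi$ are exactly the nongeneric essentially tempered representations, and $\phi_\pi=\phi_{\tau_1}\oplus\phi_{\tau_2}$ (\cite{GT1}, \cite{GT2}).
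\item Such a $\pi$ has a Bessel model. Every one is nonsplit, and its character $\Lambda$ occurs in both $\tau_i|_{E^\times}$ (\cite{RS2}, in particular sect. 4.7).
\end{itemize}

Fix $E\subset D$, and $\jj\in D^\times$ with $\jj x=\bar x\jj$ for $x\in E$. Let $\Zc=\mathrm{Hom}_F(E,D)$, and let $z_0\in\Zc$ be the inclusion. Identify $E\otimes_FE$ with $B$ by $(x\otimes y)(t)=\lambda(yt)x$. Define quadratic forms $Q_b$ on $\Zc$, linear in $b\in S$, and a pairing by
\[
Q_{x\otimes x}(z)=\Nrd z(x),\qquad (z,z')=\sum_{i=1}^2\trd\big(z(\theta_i)\overline{z'(\theta_i^*)}\big).
\]
Since $l(x\otimes x)=x\bar x$, we have $Q_b(z_0)=l(b)$. The Weil representation $\Omega$ acts on Schwartz functions $\Phi$ on $\Zc$ by
\begin{gather*}
\Omega(n(b))\Phi(z)=\psi(Q_b(z))\Phi(z),\qquad \Omega(m(g))\Phi(z)=|\det g|^2\Phi(z\circ g),\\
\Omega(\hat u,(x,y))\Phi(z)=|u|^2\Phi(\bar xzy)\quad\text{for }u=\nu(x,y),
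\end{gather*}
and $\Omega(w)$ is the Fourier transform with kernel $\psi(-(z,z'))$.

Let $\xi_i$ be matrix coefficients of $\tau_i$ such that
\[
\xi_1(\bar tx)=\Lambda(t)\xi_1(x),\qquad\xi_2(ty)=\Lambda(t)\xi_2(y),\qquad t\in E^\times .
\]
Because $\jj$ conjugates $t$ to $\bar t$, there are such coefficients with $\xi_i(1)=1$. Put $\xi=\xi_1\otimes\xi_2$ and
\[
v_{\Phi,\xi}(g)=\int_{\nu(h)=\mu(g)}\Omega(g,h)\Phi(z_0)\,\xi(h)\,dh,
\]
where $\mu$ is the similitude factor of $G$. The domain of integration is compact. These functions transform under $TN$ by $\Lambda\psi_N$, and they span a quotient of the big $\theta$-lift (cf. sect. 2.2 of \cite{O2}). The span is nonzero, as one sees by taking $\Phi$ concentrated near $z_0$. So it is a model of $\pi$, in which $\beta$ is the evaluation at $1$. For $v=v_{\Phi,\xi}$,
\begin{equation}\label{eq:ftheta}
f_v=\int_{\Gc}\Phi(\bar xz_0y)\,\xi\,|\nu|^{s+1/2},\qquad
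f_v^*=\int_{\Gc}\Phi(\bar xz_1y)\,\xi\,\omega(\nu)^{-1}|\nu|^{s+1/2},
\end{equation}
where $z_1=-z_0\circ\sigma$.

\section{Nonsplit paramodular groups with character}\label{sec:groups}
For real numbers $c,t$, let
\[
\Af_t=\mat{B_t}{B_{t-c}}{B_{t+c}}{B_t},\qquad G_{c,t}=G\cap(1+\Af_t)\quad(t>0).
\]
The $\Af_t$ are attached to the lattice function $u\mapsto E_{u-c/2}\oplus E_{u+c/2}$. This function is self-dual up to a shift, and it is split by the symplectic basis formed from the $\theta_i$ and $\theta_i^*$. So $G_{c,t}$ is the Moy-Prasad filtration at a point of the building of $G$. We have
\begin{equation}\label{eq:Iwahori}
G_{c,t}=\bn(S_{t+c})\cdot m(1+B_t)\cdot\widehat{(1+F_t)}\cdot n(S_{t-c}).
\end{equation}

Let $n$ be admissible, let $k,j,r$ be as in \eqref{eq:kjr}, and take $c=k/2$. Then $U(n)=G_{c,r}$. Since $j/e\le c\le(j+a)/e$, the group $TJ_j$ normalizes every $G_{c,t}$. So $K(n)$ is a group. The lower right entry of an element of $TJ_j\cap U(n)$ lies in $1+E_r\subset\ker\Lambda$, so $\Lambda$ extends to $K(n)$ as claimed. Since $c<(j+a')/e$, we also have
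\begin{equation}\label{eq:lower}
\bn(\PP^{j+a'})\subset G_{c,0+}.
\end{equation}

The next lemma rests on the fact that $E$ is a field.

\begin{lem}\label{lem:Levi}
Let $t>\rho(\pi)$. Assume that $v\in V$ is fixed by $G_{c,t+}$, $n(S_{t-c})$, $m(1+E_t)$ and $\widehat{(1+F_t)}$. Then $v$ is fixed by $m(1+B_t)$.
\end{lem}
\begin{proof}
Decompose $v$ under the abelian group $G_{c,t}/G_{c,t+}$. Every character $\chi$ which occurs is trivial on the listed subgroups. Suppose that one such $\chi$ is nontrivial on $m(1+B_t)$.

Let $\psi_1(x)=\psi(x/\varpi)$. For the pairing $\psi_1(\Tr(xy))$, the dual of $B_{t+}$ is $B_{-t}$ and the dual of $B_t$ is $B_{(-t)+}$. The same holds for $\Af$. The orthogonal complement of $E$ in $B$ is $E\sigma$. By \eqref{eq:BS} we can therefore write
\[
\chi(m(1+x))=\psi_1(\Tr(yx)),\qquad y=\eta\sigma,\quad \eta\in E,\quad \val\eta=-t .
\]
In particular $y$ is invertible, and $y^{-1}\in B_t$. By \eqref{eq:Iwahori} and $\Tr y=0$, there is $y_1\in B_{-t-c}$ such that
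\[
\chi(g)=\psi_1(\Tr Y(g-1)),\qquad Y=\mat y{y_1}00 .
\]
The coset of linear forms on $\mathrm{Lie}(G)$ attached to $\chi$ consists of the forms $\Tr(Y'\,\cdot\,)$ with $Y'\in Y+\Af_{(-t)+}$.

Let $\dagger$ be the adjoint for the symplectic form; it preserves each $\Af_u$. On $\mathfrak{sp}_4$, the form $2\Tr(Y'\,\cdot\,)$ is represented by $Y'-Y'^\dagger\in\mathfrak{sp}_4$. Hence $Y'-Y'^\dagger$ is nilpotent if the form is. But
\[
Y-Y^\dagger=\mat{y}{y_1+{}^ty_1}{0}{-{}^ty}
\]
has its inverse in $\Af_t$. So $Y'-Y'^\dagger\in(Y-Y^\dagger)(1+\Af_{0+})$ is invertible, and the coset contains no nilpotent element.

Thus $\chi$ is an unrefined minimal $K$-type of depth $t$. Every such type contained in $\pi$ has depth $\rho(\pi)$ (\cite{MP1}, Theorem 5.2; \cite{MP2}, Theorem 3.5). This contradicts $t>\rho(\pi)$.
\end{proof}

\begin{prop}\label{prop:descent}
Let $n$ be admissible with $r>\rho(\pi)$, and let $v\in W_j$. Then $v$ is fixed by $U(n)$ if and only if
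\begin{equation}\label{eq:supp}
f_v\in\C[[X]],\qquad g_v\in X^{-k}\C[[X]].
\end{equation}
\end{prop}
\begin{proof}
Averaging a vector over $n(S_u)$, where $l(S_u)=\p^i$, deletes from $f_v$ the terms of degree $<-i$. Averaging over $\bn(S_u)$ does the same to $g_v$. By \eqref{eq:BS}, $l(S_{r-c})=\oo$ and $l(S_{r+c})=\p^k$. So \eqref{eq:supp} is necessary.

Assume \eqref{eq:supp}. The vector $v$ is fixed by $G_{c,t}$ for large $t$, and the jumps of the filtration are discrete. So it suffices to show, for $t\ge r$, that $v$ is fixed by $G_{c,t}$ if it is fixed by $G_{c,t+}$.

Let $v_1$ be the average of $v$ over $n(S_{t-c})$, or equivalently over $n(S_{t-c})G_{c,t+}$. The upper triangular part of $TI_j$ normalizes the latter group. By \eqref{eq:lower}, the lower unipotent part of $I_j$ acts trivially on $G_{c,t}/G_{c,t+}$, and so normalizes it too. Hence $v_1\in W_j$. By \eqref{eq:supp}, $f_{v_1}=f_v$. So $v_1=v$ by \eqref{eq:inj}.

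The groups $m(1+E_t)$ and $\widehat{(1+F_t)}$ lie in $I_j$, and they fix $v$ because $t>\rho(\Lambda)$. By Lemma \ref{lem:Levi}, $v$ is fixed by $m(1+B_t)$.

By \eqref{eq:Iwahori}, the average $v_2$ of $v$ over $\bn(S_{t+c})$ is now its average over $G_{c,t}$. As $TI_j$ normalizes $G_{c,t}$, we have $v_2\in W_j$. By \eqref{eq:supp}, $g_{v_2}=g_v$. So $v_2=v$ by \eqref{eq:inj}.
\end{proof}

\section{Local newforms and oldforms}\label{sec:old}
We prove Theorem \ref{thm:1}. We have $U(n)=G_{c,t+}$ for some $0\le t<r$. If $r\le\rho(\pi)$, this group fixes no nonzero vector, by the definition of the depth. So assume $r>\rho(\pi)$.

\subsection{Ramified $\Lambda$}\label{sec:ram}
Here $I_j=J_j$. Let $v\in W_j$. The support of $\vp_n$ consists of the bottom rows of the elements $h\in J_j$ with $h_{22}\in1+\PP^a$. Hence
\[
Z(s,v,\vp_n)\approx f_v ,
\]
with a constant independent of $v$. So $P_v:=f_v/L(s,\pi)$ lies in $\C[X^\pm]$.

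By Lemma \ref{lem:cover}, $\{f_v\mid v\in W_j\}=\{f_v\mid v\in V\}$, and this is a $\C[X^\pm]$-module. It contains all the zeta integrals, since the inner integrals in \eqref{eq:Iw} are Laurent polynomials for ramified $\Lambda$. Together with \eqref{eq:inj}, this shows that
\begin{equation}\label{eq:bij}
W_j\ni v\longmapsto P_v\in\C[X^\pm]\quad\text{is bijective.}
\end{equation}

Next, $\vp_n^\sharp(x)\approx\psi(\lambda(x_1))\,\Ch(\PP^{-a}\times\PP^{-j-a})(x)$. Insert this in \eqref{eq:Br} for $\pi^*$. The character $\psi\circ\lambda$ has conductor $\OO$. So the inner integral gets a contribution only from $t\in\varrho^{-a}\OO^\times$, namely a nonzero Gauss sum, and this forces $b\in\PP^{-j}$. Hence $Z^*(s,v,\vp_n^\sharp)\approx X^{-\f a}g_v$. With $P_v^*=g_v/L^*(s)$, equation \eqref{eq:FE} becomes
\[
P_v^*(X^{-1})\approx X^{n_\pi-\f a}P_v(X).
\]
Both $L$-factors are units of $\C[[X]]$. So \eqref{eq:supp} says exactly that $P_v$ is a polynomial of degree at most $k+\f a-n_\pi=n-n_\pi$. Proposition \ref{prop:descent} and \eqref{eq:bij} now give the theorem for ramified $\Lambda$.

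\subsection{Unramified $\Lambda$}\label{sec:unr}
After a twist, $\Lambda=1$. Then $\pi^*=\pi$, and $\beta^*=\pm\beta$ by uniqueness. For the moment let $j$ be any integer, $n=\f j$, and $\vp_n=\Ch(\PP^j\times\OO)$. Let $W_j^\circ\subset W_j$ be the space of $TJ_j$-invariant vectors. By \eqref{eq:Iw},
\[
Z(s,v,\vp_n)\approx\zeta_E(s+\tfrac12)f_{v^\circ},
\]
where $v^\circ$ is the projection of $v\in V$ to $W_j^\circ$. Put $P_v=Z(s,v,\vp_n)/L(s,\pi)$. By \eqref{eq:inj}, $v\mapsto P_v$ maps $W_j^\circ$ isomorphically onto a subspace $\mathcal I_j\subset\C[X^\pm]$. Since $\vp_n^\sharp(x)\approx\vp_n(\varrho^jx)$, equation \eqref{eq:FE} gives a constant $\eta_j$ such that
\begin{equation}\label{eq:sym}
X^{n-n_\pi}P(X^{-1})=\eta_jP(X),\qquad P\in\mathcal I_j .
\end{equation}

\begin{lem}\label{lem:sym}
We have $\eta_j=1$, and $\mathcal I_j$ consists of all the Laurent polynomials satisfying \eqref{eq:sym}. If $E/F$ is unramified, then $n_\pi$ is even.
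\end{lem}
\begin{proof}
The group $\SL_2(E)$ is transitive on the $\OO$-lattices $\Lc\subset E^2$ of a given volume. So $\mathcal I_j=\{Z(s,v,\Ch(\Lc))/L(s,\pi)\mid v\in V\}$ for any $\Lc$ of the same volume as $\PP^j\times\OO$. Translation by $\hat\varpi$ gives $\mathcal I_{j+e}=X\mathcal I_j$. The sum of $\Ch(\Lc')$ over the sublattices $\Lc'\subset\Lc$ of index $q_E$ is $\Ch(\Lc)+q_E\Ch(\varrho\Lc)$. Hence
\[
(1+X^{\f})\mathcal I_j\subset\mathcal I_{j+1}.
\]
So $\mathcal I_j$ is stable under $X^{-1}(1+X^\f)^e$, and is a module over the principal ideal domain $A=\C[X+X^{-1}]$. By \eqref{eq:sym} its rank is at most one. Write $\mathcal I_j=Ap_j$. Then $p_{j+e}\approx Xp_j$, and $p_{j+1}$ divides $(1+X^\f)p_j$.

We claim that the $p_j$ have no common zero in $\C^\times$. By \eqref{eq:Iw}, the ideal of zeta integrals is generated by the $Z(s,v,\Ch(\OO^2))$ and the $f_v$. By Lemma \ref{lem:cover}, it suffices to take the $f_v$ with $v\in W_0$. For these,
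\[
f_v\approx Z(s,v,\Ch(\PP\times\OO))-Z(s,v,\Ch(\PP\times\PP)).
\]
So the $\mathcal I_j$ generate the unit ideal, and the claim follows.

If $e=1$, all the $p_j$ have the same zeros in $\C^\times$, so they are monomials. If $e=2$, they have the same zeros away from $-1$, and so have none there. For one parity of $j$ they do not vanish at $-1$ either, and are monomials.

When $p_j$ is a monomial, \eqref{eq:sym} shows that $n-n_\pi$ is even, $\eta_j=1$, and $p_j\approx X^{(n-n_\pi)/2}$. In the remaining case, $e=2$ and $n-n_\pi$ is odd. Then $p_j$ divides $1+X$ and is not a monomial. By \eqref{eq:sym}, $\eta_j=1$ and $p_j\approx X^{(n-n_\pi-1)/2}(1+X)$. In both cases $Ap_j$ is the full solution space.
\end{proof}

Now let $n$ be admissible with $r>\rho(\pi)$. For $v\in W_j^\circ$ we have $wv=\mathrm{diag}(\varrho^j,\varrho^{-j})v$, whence $g_v\approx X^{-n}f_v$. As $k=n$, both conditions in \eqref{eq:supp} say that $P_v\in\C[X]$. Proposition \ref{prop:descent} and Lemma \ref{lem:sym} complete the proof of Theorem \ref{thm:1}.

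For unramified $E$ and $n>n_\pi$, our dimension is larger than the one stated for Saito-Kurokawa representations in sect. 6 of \cite{O2}. The first case can be checked by hand. Let $\pi$ be induced from an unramified character of the Siegel parabolic subgroup, and let $n=2$. Then $\dim V(2)$ is the number of orbits of the reduction of $H$ on the Lagrangian planes in $(\OO/\PP)^2$. There are two: the $\OO/\PP$-lines, and the rest.

\section{Local newform (nongeneric case)}\label{sec:ng}
Let $\pi$ be the $\theta$-lift of $\tau_1\boxtimes\tau_2$, with an $(E,\Lambda)$-Bessel model. After an unramified twist, the $\tau_i$ are unitary. Let $a_i\ge1$ be the Artin conductor of $\phi_{\tau_i}$, so that $N_\pi=a_1+a_2$. We may assume $a_1\ge a_2$. Fix $\xi_i$ as in sect. \ref{sec:th} with $\xi_i(1)=1$.

\subsection{The conductor}
Factors of $\theta$-lifts were computed in \cite{PSS} for the split quaternion algebra, and in \cite{D2} for nongeneric supercuspidal representations with $p$ odd. We need all $p$ and the exact power of $X$, so we give a proof.

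\begin{prop}\label{prop:cond}
We have $L(s,\pi)=L(s,\phi_\pi)$ and $n_\pi=a_1+a_2$.
\end{prop}
\begin{proof}
Let $\gamma=\varepsilon_\pi X^{n_\pi}L^*(1-s)/L(s,\pi)$ and $\gamma_i=\gamma(s,\phi_{\tau_i},\psi)$. By \eqref{eq:Iw} and \eqref{eq:ftheta}, neither $L(s,\pi)$ nor $L^*(s)$ has a pole in $\Re s>-1/2$. The same is true of the $L$-factors of the $\phi_{\tau_i}$ and their duals. So there is no cancellation in $\gamma$ or in $\gamma_1\gamma_2$, and it suffices to show that $\gamma\approx\gamma_1\gamma_2$.

Let $|\Re s|<1/2$. For $x\in E^\times$, the integrals
\[
\int_{|t|_E\le R}\psi(\tr(xt))\Lambda(t)|t|_E^{s+1/2}d^\times t
\]
are bounded in $R$ and constant for large $R$. Their boundedness justifies the passages to the limit below, by dominated convergence. The limit $\Gamma(x)$ is a nonzero rational function of $X$, and $\Gamma(x)=\Lambda(x)^{-1}|x|_E^{-s-1/2}\Gamma(1)$. In particular,
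\begin{equation}\label{eq:Gamma}
\Gamma(\delta)\Gamma(\delta^{-1})=\Gamma(1)^2 .
\end{equation}

{\it Step 1.}
Let $\mathcal C=\{z\ne0\mid Q_b(z)=0\text{ for all }b\in E\}$. It consists of the similitudes from $E$ into $D$. By the Skolem-Noether theorem it is a single $\Gc$-orbit. The points $z_0,z_1\in\mathcal C$ have the same compact stabilizer $\{(\bar t^{-1},t)\mid t\in E^\times\}$, under which $\xi$ is left invariant.

Let $\mathcal U\subset\Gc$ be the image of a product of two principal congruence subgroups, so small that $\xi$ and $\omega\circ\nu$ are right invariant under it. Take a compact open neighborhood of $z_1$ in $\Zc\setminus\{0\}$ which meets $\mathcal C$ inside the $\mathcal U$-orbit of $z_1$. Let $\Phi$ be its characteristic function, and $v=v_{\Phi,\xi}$. By \eqref{eq:ftheta}, $f_v^*$ is a nonzero constant.

Take $\vp(x)=\psi(\lambda(x_1))\Ch(\PP^{-i}\times\PP^{-i})(x)$. Then $\vp^\sharp$ is $\Ch(\PP^i\times(1+\PP^i))$ divided by its volume. So $Z^*(1-s,v,\vp^\sharp)$ is a nonzero constant independent of large $i$. Letting $i\to\infty$ in \eqref{eq:Br} and \eqref{eq:FE}, and using $\lambda(t)=\tr(t/\delta)$, we get
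\begin{equation}\label{eq:s1}
\gamma^{-1}\approx\Gamma(\delta^{-1})\int_Ef_{wn(b)v}\,db .
\end{equation}
For large $b$ we have $|\Omega(wn(b))\Phi(z)|=|b|_E^{-2}|\Phi(z\circ b^{-1})|$. So the integral \eqref{eq:ftheta} for $f_{wn(b)v}$, taken with absolute values, is $O(|b|_E^{\Re s-3/2})$. The double integral over $E\times\Gc$ in \eqref{eq:s1} thus converges absolutely.

{\it Step 2.}
The mapping $z\mapsto(Q_b(z))_{b\in E}$ is a nondegenerate $E$-valued quadratic form on $\Zc\simeq D\otimes_FE$. It is therefore a submersion away from $0$. By Fourier inversion,
\[
\int_E\Omega(wn(b))\Phi(z)\,db=\int_{\mathcal C}\Phi(z')\psi(-(z,z'))\,dz'
\]
for a positive measure $dz'$ on $\mathcal C$. Insert this in \eqref{eq:ftheta}, truncate to $|\nu|\le R$, and exchange the integrals. By the choice of $\Phi$, the integral over $\Gc$ is the same for all $z'$ in the support. Hence
\begin{equation}\label{eq:s2}
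\int_Ef_{wn(b)v}\,db\approx\lim_{R\to\infty}\int_{|\nu|\le R}\psi(-(\bar xz_0y,z_1))\,\xi\,|\nu|^{s+1/2}.
\end{equation}

Write $x=\bar t_1(1+x_1\jj)$ and $y=t_2(1+y_1\jj)$, with $t_i\in E^\times$ and $x_1,y_1\in E$. The Haar measure in $y$ is $|\Nrd(1+y_1\jj)|^{-2}d^\times t_2\,dy_1$, and similarly in $x$. With $t=t_1t_2$,
\[
(\bar xz_0y)(u)\in tu-x_1\bar y_1\bar t\jj^2\bar u+E\jj,\qquad u\in E .
\]
Since $\sum\theta_i\theta_i^*=\delta$ and $\sum\bar\theta_i\theta_i^*=0$, we find $-(\bar xz_0y,z_1)=\tr(\delta t)$. So \eqref{eq:s2} is $\approx\Gamma(\delta)R_1R_2$, where
\[
R_i=\int_E\xi_i(1+y\jj)|\Nrd(1+y\jj)|^{s-3/2}dy .
\]
These integrals converge absolutely, because $|\Nrd(1+y\jj)|$ is comparable to $\max\{1,|y|_E\}$.

{\it Step 3.}
Apply the functional equation of \cite{GJ} for $\tau_i$ to the function $\psi(\trd y)$ restricted to a large ball of $D$. Its Fourier transform is an approximate identity at $-1$. Hence
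\[
\gamma_i^{-1}\approx\lim_{R\to\infty}\int_{|\Nrd y|\le R}\psi(\trd y)\xi_i(y)|\Nrd y|^{s+1/2}d^\times y\approx\Gamma(1)R_i,
\]
where the second relation uses the coordinates of Step 2. Combining this with \eqref{eq:s1} and \eqref{eq:Gamma},
\[
\gamma^{-1}\approx\Gamma(\delta^{-1})\Gamma(\delta)R_1R_2=\Gamma(1)^2R_1R_2\approx(\gamma_1\gamma_2)^{-1}.\qedhere
\]
\end{proof}

\subsection{The depth}
Extend $\val$ to $D$, and let $D_t=\{x\in D\mid\val x\ge t\}$. Recall that $\tau_i$ is trivial on $1+D_{(a_i-1)/2}$ if $a_i\ge2$, and is an unramified character if $a_i=1$. Since $\Lambda$ occurs in $\tau_2$, either $a=0$ or $(a-1)/e<(a_2-1)/2$. In all cases $\f a+2\kappa\le a_2$. Therefore
\begin{equation}\label{eq:r}
r:=r(N_\pi)=\frac{a_1+a_2-\f a-2\kappa}2\ge\frac{a_1}2>\rho(\Lambda).
\end{equation}

\begin{prop}\label{prop:depth}
We have $\rho(\pi)<r$.
\end{prop}
\begin{proof}
It suffices to find a nonzero vector fixed by $G_{c,r}$ for $c=r+\kappa$. Put $d=(a_1-1)/2$, except that $d=1/2$ when $a_1=1$ and $e=1$. In the excepted case $r=1$, so always $d<r$. For $t\in\frac12\Z$ let
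\[
\Zc_t=\{z\in\Zc\mid z(E_u)\subset D_{u+t}\text{ for all }u\}.
\]
An element $\sum b_{ii'}\theta_i\otimes\theta_{i'}$ lies in $B_u$ if and only if $\val b_{ii'}\ge u+\kappa-\val\theta_i-\val\theta_{i'}$ for all $i,i'$. Hence
\begin{equation}\label{eq:Q}
\val Q_b(z)\ge u+\kappa+2t,\qquad b\in S_u,\ z\in\Zc_t .
\end{equation}
The dual of $D_t$ for $\psi\circ\trd$ is $D_{-t-1/2}$. So the dual of $\Zc_t$ is $\Zc_{-t-\kappa-1/2}$.

Let $\Phi=\Ch(z_0+\Zc_d)$ and $v=v_{\Phi,\xi}$. We check the four factors in \eqref{eq:Iwahori}.
\begin{itemize}
\item The support of $\Phi$ lies in $\Zc_0$. By \eqref{eq:Q}, $n(S_{-\kappa})$ fixes $\Phi$.
\item The Fourier transform of $\Phi$ is supported in $\Zc_{-d-\kappa-1/2}$. There, $\val Q_b\ge2(r-d)-1>-1$ for $b\in S_{2r+\kappa}$. So $\bn(S_{2r+\kappa})$ fixes $\Phi$.
\item The group $m(1+B_r)$ fixes $\Phi$, since $\Zc_0\circ B_r\subset\Zc_d$.
\item Any $u\in1+F_r$ is $\Nrd y$ for some $y\in1+D_r$. Then $(\hat u,(1,y))$ fixes $\Phi$, and $(1,y)$ fixes $\xi$. So $\hat u$ fixes $v$.
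\end{itemize}

It remains to show that $v(1)=\int_{\nu=1}\Phi(\bar xz_0y)\xi$ is nonzero. We show that $\xi=1$ on the support of the integrand, which is open and nonempty.

If $d=0$, then $E/F$ is ramified and the $\tau_i$ are unramified characters. They agree on $E^\times$, hence are equal, and $\xi=1$ on $\ker\nu$.

Let $d>0$. On the support, $\bar xy\in1+D_d$ and $\bar x\theta y\in\theta+D_{d+\kappa}$. Hence $y^{-1}\theta y\in\theta+D_{d+\kappa}$, that is,
\[
\val(\theta y-y\theta)\ge\val y+d+\kappa .
\]
There is $\zeta\in D\setminus E$ with $\val(\theta\zeta-\zeta\theta)=\val\zeta+\kappa$. Take $\zeta=\jj$ if $e=1$, and a unit generating the residual field of $D$ over $\oo/\p$ if $e=2$. Write $y=y_0+y_1\zeta$ with $y_i\in E$. Then $\theta y-y\theta=y_1(\theta\zeta-\zeta\theta)$, so $\val(y_1\zeta)\ge\val y+d$. Thus $y\in y_0(1+D_d)$, and consequently $x\in\bar y_0^{-1}(1+D_d)$. Therefore $\xi(x,y)=\Lambda(y_0)^{-1}\Lambda(y_0)=1$.
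\end{proof}

\subsection{Conclusion}
By Proposition \ref{prop:cond}, $n_\pi=N_\pi$. This level is admissible by \eqref{eq:r} and the last assertion of Lemma \ref{lem:sym}. By Proposition \ref{prop:depth} and Theorem \ref{thm:1}, $V(N_\pi)$ corresponds to the constant polynomials, and the spaces of lower level vanish. For a generator $v$, the series $f_v$ is a unit of $\C[[X]]$, and its constant term is $\beta(v)$. This proves Theorem \ref{thm:2}.

\section{Local Bessel periods}\label{sec:period}
We prove Theorem \ref{thm:3}. Put $\upsilon'=-\delta^{-1}\sigma\in\upsilon+E$. The elements $n(y\upsilon')$, $y\in F$, commute with $T$. On $N=\{n(x+y\upsilon')\mid x\in E,\ y\in F\}$ we take the measure $dx\,dy$ with $\vol(\OO)=\vol(\oo)=1$. The stable integral is the integral over a sufficiently large compact open subgroup of $N$. We compute it on $n(\PP^{-i'}+\p^{-i}\upsilon')$ with $i'\gg i\gg0$.

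For $v,v'\in V^\natural$ and large $i$, set
\[
[v,v']=\int_{\PP^{-i}}\langle n(x)v,v'\rangle\,dx=q_E^{\,i}\langle\mathsf e_iv,\mathsf e_iv'\rangle .
\]
By \eqref{eq:PeP}, this does not depend on large $i$. By Lemma \ref{lem:cover}, it is a positive definite Hermitian form on $\Mc$, and
\begin{equation}\label{eq:norm}
[v,v]=q_E^{\,j}\langle v,v\rangle,\qquad v\in W_j .
\end{equation}
Write $L=L(s,\pi)$. Using \eqref{eq:bij}, identify $\Mc$ with $L\cdot\C[X^\pm]$ by $v\mapsto f_v$. Since $[\hat\varpi v,\hat\varpi v']=q^{-2}[v,v']$ and $f_{\hat\varpi v}=(qX)^{-1}f_v$, multiplication by $X$ is an isometry.

Let $\mathsf t_i$ be the average over $n(\p^{-i}\upsilon')$. It preserves $V^\natural$, is self-adjoint for $[\ ,\ ]$, and deletes from $f_v$ the terms of degree $<i$. So $\mathsf t_i-\mathsf t_{i+1}$ is the orthogonal projector onto $\C X^i$. Thus the $X^i$ are mutually orthogonal, with a common square norm $C>0$.

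By Bessel's inequality, $\sum|c_i|^2<\infty$. So $L$ has no pole in $|X|\le1$. There is a positive measure $\mathsf m$ on the unit circle such that $[PL,P'L]=\int P\overline{P'}\,d\mathsf m$ for $P,P'\in\C[X^\pm]$. The orthogonality of the $X^i$ says that $|L|^{-2}\mathsf m$ is the Haar measure of mass $C$. Hence
\begin{equation}\label{eq:LL}
[L,L]=C\sum_{i\ge0}|c_i|^2 .
\end{equation}

Now scale the form $v$ of Theorem \ref{thm:3} so that $f_v=L$. The integral over $F^\times\backslash T$ in $\alpha(v)$ contributes its volume. Since $v$ is fixed by $\hat\oo^\times$, we may replace the factor $\psi(-y)$ with its average over the units,
\[
\frac{q\,\Ch(\oo)(y)-\Ch(\p^{-1})(y)}{q-1}.
\]
Therefore
\[
\alpha(v)=\vol(F^\times\backslash T)\,\frac{q}{q-1}\,[(\mathsf t_0-\mathsf t_1)v,v]=\frac{\vol(F^\times\backslash T)\,C}{1-q^{-1}} .
\]
Together with \eqref{eq:norm} and \eqref{eq:LL}, this is Theorem \ref{thm:3}.

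\section{Siegel modular forms}\label{sec:Siegel}
Let $\Pi=\otimes_v\Pi_v$ be an irreducible cuspidal automorphic representation of $\GSp_4$ over $\Q$, generated by a holomorphic Siegel cusp form. Assume that each $\Pi_p$ is generic or essentially tempered. Let $n_p$ be the Artin conductor of $\phi_{\Pi_p}$.

If $\Pi_p$ is generic, let $K_p$ be the quasi-paramodular group of level $n_p$ defined in \cite{O1}, and let $\chi_p=1$. By the main theorem of loc. cit., the $K_p$-invariant vectors form a line. If $\Pi_p$ is nongeneric, choose a Bessel model $(E_p,\Lambda_p)$ and a symplectic basis of $E_p^2$, and let $K_p=K(n_p)$ and $\chi_p=\Lambda_p$. Taking the product over $p$, Theorem \ref{thm:2} gives:

\begin{thm}
The vectors in $\otimes_p\Pi_p$ on which each $K_p$ acts by $\chi_p$ form a line. Hence, up to scalars, $\Pi$ contains exactly one holomorphic Siegel cusp form of its weight which transforms under each $K_p$ by $\chi_p$.
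\end{thm}

The similitude factor maps each $K_p$ onto a group containing $\Z_p^\times$. By strong approximation, the form is therefore determined by one function on the Siegel upper half space, modular with character for $\Sp_4(\Q)\cap\prod_pK_p$. Its level $\prod_pp^{n_p}$ is the conductor of the spinor $L$-function of $\Pi$. The theorem applies, in particular, to the holomorphic cuspidal Yoshida lifts of pairs of elliptic newforms of arbitrary level and character.

\end{document}
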